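# A Pfaffian formula for the cup product of Landau–Ginzburg orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li and Li computed the orbifold cup product for invertible polynomials with diagonal symmetry groups, and showed that it defines a $G$-Frobenius algebra. We give a closed formula for this product for every polynomial and every finite group of linear symmetries. The group may be non-abelian and the critical locus non-isolated. The product restricts two classes to the common fixed space, multiplies by a Pfaffian of the Hessian, and pushes forward. For isolated critical points we deduce all of Kaufmann's $G$-Frobenius axioms, including the trace axiom for non-commuting elements.

## 1. Introduction

Let $k$ be a field of characteristic zero and $V$ a finite-dimensional representation of a finite group $G$. Put $A=k[V]$, with $(g\cdot a)(x)=a(g^{-1}x)$, and let $W\in A^G$. Let $H_g$ be the $\mathbb Z/2$-graded cohomology of $\bigoplus_p\operatorname{Hom}_k(A^{\otimes p},Ag)$ with respect to $\partial_H+d_W$. Here $\partial_H$ is the Hochschild differential and
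$$(d_W\phi)(a_1,\dots,a_q)=\sum_{i=0}^q(-1)^i\phi(a_1,\dots,a_i,W,a_{i+1},\dots,a_q).$$
Thus $H=\bigoplus_gH_g$ is the space $\mathsf{HH}_c(A_W,A_W[G])$ of [HLL].

We use the following facts from [HLL, §2] and [Sh, §2.2]. The cup product makes $H$ an associative unital $G$-graded superalgebra. The group $G$ acts by algebra automorphisms, with $gH_h=H_{ghg^{-1}}$, and
$$XY=(-1)^{|X||Y|}\,g(Y)\,X\qquad(X\in H_g).\tag{1}$$
The subalgebra $H^G$ is the compact-type Hochschild cohomology of the curved algebra $(A\rtimes G,W)$.

Let $\pi_g$ be the averaging projection onto $V^g$. Put $N_g=(1-g)V$, $d_g=\dim N_g$ and $W_g=W|_{V^g}$. Fix generators $\nu_g$ of $\Lambda^{d_g}N_g$, with $\nu_e=1$ and $\nu_{g^{-1}}=\nu_g$. For a subspace $E\subset V$, let $PV(E)$ be the complex $k[E]\otimes\Lambda E$ whose differential is contraction with $d(W|_E)$.

Additively, $H_g$ is the cohomology of $PV(V^g)$ with parity shifted by $d_g$ (see [Sh]). In §2 we fix an equivariant isomorphism, written $\alpha\mapsto\alpha\xi_g$. The problem is to determine the product.

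### 1.1. Previous results

* He–Li–Li [HLL] found a closed product formula for invertible $W$ and diagonal $G$. They proved that $H$ is then a $G$-Frobenius algebra in the sense of Kaufmann [K]. They also stated the expectation that, in general, the induced pairing of twisted sectors is the residue pairing of $W_g$.
* Basalaev–Takahashi [BT] computed the same products and identified $H$ with the algebra of [BTW].
* Shklyarov [Sh] treated diagonal $G$ and any $W$ with isolated critical points. His structure constants are coefficients of a Clifford-algebra expression in iterated difference derivatives. Lee [L] recovered them from matrix factorizations.
* Basalaev–Ionov [BI] noted that Shklyarov's procedure also applies to non-diagonal elements. They carried it out for $x_1^n+\dots+x_N^n$ with groups of monomial symmetries.
* For $W=0$ the product is known for all $G$ [An, SW2].

Shklyarov's introduction records three limitations that concern us. The geometric meaning of his constants was unknown. His identifications are equivariant only for diagonal groups. His chain-level computation did not give a concise statement for non-isolated critical loci. Theorem A addresses all three.

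### 1.2. The product formula

Fix $g,h\in G$ and put $K=\langle g,h\rangle$, $V_0=V^K$ and $W_0=W|_{V_0}$. Let $\pi$ be the averaging projection onto $V_0$, and set
$$U=\ker\pi=N_g+N_h,\qquad F=U\cap V^{gh}.$$
Then $V^{gh}=V_0\oplus F$ and $U=F\oplus N_{gh}$. For $u\in F$, the vector $(1-h)u=(1-g^{-1})u$ lies in $N_g\cap N_h$, and it vanishes only if $u=0$. Define
$$\mathcal P=(N_g\cap N_h)/(1-h)F,\qquad r=\dim\mathcal P=d_g+d_h+d_{gh}-2\dim U.$$
Choose a basis $u_1,\dots,u_l$ of $F$, with dual coordinates $t_1,\dots,t_l$. Choose $z_1,\dots,z_r\in N_g\cap N_h$ representing a basis of $\mathcal P$. The formula has three ingredients.

**The Pfaffian.** Let $Q$ be the Hessian of $W$ at points of $V_0$. It is a $K$-invariant symmetric form on $V$ with values in $k[V_0]$. Let $c_g$ be the operator equal to $\frac12(g+1)(g-1)^{-1}$ on $N_g$ and to $0$ on $V^g$. We will see that $Q((c_g+c_h)z,z')$ is an alternating form on $\mathcal P$. Put
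$$\operatorname{Pf}_{g,h}=\operatorname{Pf}\big(Q((c_g+c_h)z_i,z_j)\big)_{i,j}\in k[V_0].$$
This is $1$ if $r=0$ and $0$ if $r$ is odd.

**The push-forward.** Regard $k[V_0]$ as a subring of $k[V^{gh}]$ via $\pi$. The form $dW_{gh}-dW_0$ vanishes at points of $V_0$. So it equals $\sum t_i\rho_i$ for some polynomial $1$-forms $\rho_i$ on $V^{gh}$. Define
$$\Gamma:PV(V_0)\to PV(V^{gh}),\qquad\Gamma(\gamma)=\iota_{\rho_l}\cdots\iota_{\rho_1}(u_1\wedge\dots\wedge u_l\wedge\gamma).$$

**The constant.** Put $m(a,b)=a+b$, $\bar z=(z,-z)$ and $\delta u=\overline{(1-h)u}$. Let $\sigma$ be a linear section of $m:N_g\oplus N_h\to U$. Define $\tau\in k^\times$ by the following equation in the top exterior power of $N_g\oplus N_h$:
$$\nu_g\otimes\nu_h=\tau\,\bigwedge_{i=1}^l(\delta u_i\wedge\sigma u_i)\wedge\bar z_1\wedge\dots\wedge\bar z_r\wedge\sigma\nu_{gh}.\tag{2}$$
The constant $\tau$ is independent of $W$, of $\sigma$, and of the representatives $z_i$ of the chosen basis of $\mathcal P$.

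For a polyvector field $\alpha$ on $V^g$ or $V^h$, let $\alpha_0\in PV(V_0)$ be obtained by restricting coefficients to $V_0$ and applying $\pi$ to vectors. This is a chain map, because $dW$ annihilates $U$ at points of $V_0$.

**Theorem A.** *Let $G$ be any finite group acting linearly on $V$, and let $W$ be any invariant polynomial. Then $\Gamma$ is a chain map, and for homogeneous cocycles $\alpha\in PV(V^g)$ and $\beta\in PV(V^h)$,*
$$\boxed{\;(\alpha\xi_g)(\beta\xi_h)=(-1)^{d_g|\beta|}\,\tau\;\Gamma\big(\operatorname{Pf}_{g,h}\,\alpha_0\wedge\beta_0\big)\,\xi_{gh}.\;}$$
*In particular, for any polynomials $a_{ij}$ with $\partial W_{gh}/\partial t_j=\sum_it_ia_{ij}$,*
$$\xi_g\xi_h=\tau\,\operatorname{Pf}_{g,h}\,\det(a_{ij})\,\xi_{gh}.\tag{3}$$

Over $\mathbb C$, the space $\mathcal P$ is the parabolic cohomology of the local system on the three-punctured sphere with fibre $V$ and monodromies $g,h,(gh)^{-1}$. Indeed, a parabolic cocycle normalized to vanish on $gh$ is determined by its value on $h$, which lies in $N_g\cap N_h$. So $\operatorname{Pf}_{g,h}$ plays the role of the Euler class of the Chen–Ruan obstruction bundle [CR]. This analogy and Vafa's higher-genus Hessian formula [V] suggested the theorem. Neither is used in the proof.

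### 1.3. The Frobenius structure

Suppose that the Jacobian algebra $\operatorname{Jac}(W)$ is finite-dimensional. Then $H_g=\operatorname{Jac}(W_g)\xi_g$. Let $\operatorname{Res}_W$ be the Grothendieck residue on $H_e=\operatorname{Jac}(W)$, extended by zero to the other sectors. Put
$$\eta(X,Y)=\operatorname{Res}_W(XY),\qquad\chi(g)=\det(g|_V)^{-1}.$$

**Theorem B.** *Let $G$ be any finite group acting linearly, and let $W$ be an invariant polynomial with $\dim\operatorname{Jac}(W)<\infty$.*

1. *$\xi_g\xi_h\ne0$ if and only if $\operatorname{Pf}_{g,h}\neq0$ in $\operatorname{Jac}(W_0)$.*
2. *Compute residues using a basis of $V^g$, completed by a basis of $N_g$ with wedge product $\nu_g$. Then*
$$\eta(f\xi_g,f'\xi_{g^{-1}})=\frac{(-1)^{d_g(d_g-1)/2}}{\det(1-g^{-1}|_{N_g})}\operatorname{Res}_{W_g}(ff').$$
3. *$H$ is a special $G$-Frobenius algebra. That is, in addition to the properties recalled above:*
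   * *$H_g=H_e\xi_g$, $\;g\xi_h\in k^\times\xi_{ghg^{-1}}$, and $g$ acts on $H_g$ by $\chi(g)^{-1}$;*
   * *$\eta$ is nondegenerate, $\eta(XY,Z)=\eta(X,YZ)$, and $\eta(gX,gY)=\chi(g)^{-2}\eta(X,Y)$;*
   * *for all $g,h\in G$ and $X\in H_{ghg^{-1}h^{-1}}$, left multiplication $L_X$ satisfies*
$$\chi(h)\operatorname{STr}(L_X\circ h\,|\,H_g)=\chi(g)^{-1}\operatorname{STr}(g^{-1}\circ L_X\,|\,H_h).\tag{4}$$

Part 2 proves the expectation of [HLL], with the exact constant. No quasi-homogeneity is assumed in either theorem.

## 2. An equivariant Koszul model

The use of exponentials of $2$-forms below follows Shklyarov [Sh]. We replace the coordinate-dependent comparison maps of [SW1, Sh, HLL] by Chen's iterated integrals [Ch] along a segment.

### 2.1. Koszul complexes

Let $R$ be a commutative $k$-algebra and $E$ a finite-dimensional vector space. Pair $\Lambda E$ with $\Lambda E^*$ by determinants. For $\omega\in R\otimes\Lambda E^*$, define the contraction $\iota_\omega$ by $\langle\iota_\omega X,\omega'\rangle=\langle X,\omega\wedge\omega'\rangle$.

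For a $2$-form $\Theta$, write $e^\Theta$ for the operator $\exp(\iota_\Theta)$. The degree-zero part of $e^\Theta(v_1\wedge\dots\wedge v_r)$ is $\operatorname{Pf}(\Theta(v_i,v_j))$.

For $s\in R\otimes E$ and $\lambda\in R\otimes E^*$, let
$$\operatorname{Kos}(s,\lambda)=(R\otimes\Lambda E,\ s\wedge{}+\iota_\lambda).$$
The differential squares to $\lambda(s)$. We speak of chain maps even when this is nonzero.

Suppose $E=E'\oplus N$ and $\nu$ generates the top exterior power of $N$. The *coefficient of $\nu$* in $X$ is the element $X'\in R\otimes\Lambda E'$ such that $X=X'\wedge\nu$ plus terms of lower $N$-degree.

**Lemma 1.**

(a) *$e^\Theta$ is an isomorphism $\operatorname{Kos}(s,\lambda)\to\operatorname{Kos}(s,\lambda+\Theta(s,\cdot))$.*

(b) *A linear map $\varphi$ induces a chain map $\Lambda\varphi:\operatorname{Kos}(s,\lambda\circ\varphi)\to\operatorname{Kos}(\varphi s,\lambda)$.*

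(c) *Suppose that $R=R_0[t_1,\dots,t_n]$, that $E=E'\oplus N$, that $s=\sum t_iv_i$ for a basis $v_i$ of $N$, and that $\lambda(s)=0$. Put $\lambda_0=\lambda|_{t=0}$. Then setting $t=0$ and taking the coefficient of $\nu$ defines a quasi-isomorphism*
$$p:\operatorname{Kos}(s,\lambda)\to(R_0\otimes\Lambda E',\iota_{\lambda_0}).$$
*There is a $2$-form $B$, vanishing on $\Lambda^2E'$, with $B(s,\cdot)=\lambda-\lambda_0$. The map $\alpha\mapsto e^B(\alpha\wedge\nu)$ is a chain map and a right inverse of $p$.*

*Proof.* Part (a) is the transpose of the identity $\iota_s(\exp\Theta\wedge\omega)=\exp\Theta\wedge(\Theta(s,\cdot)\wedge\omega+\iota_s\omega)$. Part (b) is immediate.

For (c), the part of $\lambda(s)=0$ linear in $t$ gives $\lambda_0(N)=0$. The $N^*$-component of $\lambda-\lambda_0$ is a Koszul cycle for the regular sequence $t$, hence a boundary. Its $E'^*$-component has coefficients in the ideal $(t)$. These two facts give $B$.

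The complex $\operatorname{Kos}(s,\lambda_0)$ is the tensor product of $(R_0\otimes\Lambda E',\iota_{\lambda_0})$ with the Koszul cochain complex of $t$ over $k[t]$. So the assertions hold when $\lambda=\lambda_0$ and $B=0$. The general case follows from (a), because $\iota_B$ lowers the $N$-degree and hence $pe^B=p$. ∎

### 2.2. Comparison with Hochschild cochains

For $x,y\in R\otimes V$, let $\mathcal C(x,y)=\bigoplus_p\operatorname{Hom}_k(A^{\otimes p},R)$. Here $A$ acts on $R$ from the left by evaluation at $x$ and from the right by evaluation at $y$. The differential $\partial_H+d_W$ squares to $W(x)-W(y)$. The cup product $\mathcal C(x,y)\otimes_R\mathcal C(y,z)\to\mathcal C(x,z)$ is a chain map.

Put $x_\theta=x+\theta(y-x)$ and define
$$I(a_1,\dots,a_p)=\int_{0\le\theta_1\le\dots\le\theta_p\le1}da_1(x_{\theta_1})\wedge\dots\wedge da_p(x_{\theta_p})\,d\theta\ \in R\otimes\Lambda^pV^*.$$
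The integrand is polynomial, so this makes sense over $k$. Set
$$\nabla(x,y)=I(W),\qquad\mathcal K(x,y)=\operatorname{Kos}(x-y,\nabla(x,y)).$$
Define $\Upsilon:\mathcal K(x,y)\to\mathcal C(x,y)$ by $\Upsilon(X)(a_1,\dots,a_p)=\langle X,I(a_1,\dots,a_p)\rangle$.

**Lemma 2.** *$\Upsilon$ is a chain map. If $R=A$, $x$ is the tautological point and $y=g^{-1}x$, it is a quasi-isomorphism.*

*Proof.* We have $da(x_\theta)(x-y)=-\frac d{d\theta}a(x_\theta)$. Integrating in each $\theta_i$ gives
$$\begin{aligned}\iota_{x-y}I(a_1,\dots,a_p)={}&a_1(x)I(a_2,\dots,a_p)+\sum_{i=1}^{p-1}(-1)^iI(\dots,a_ia_{i+1},\dots)\\&+(-1)^pa_p(y)I(a_1,\dots,a_{p-1}).\end{aligned}$$
Subdividing the product of an interval and a simplex gives
$$I(W)\wedge I(a_1,\dots,a_q)=\sum_{i=0}^q(-1)^iI(a_1,\dots,a_i,W,a_{i+1},\dots,a_q).$$
So $\Upsilon$ intertwines $(x-y)\wedge{}$ with $\partial_H$, and $\iota_\nabla$ with $d_W$.

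Over $R=k[V\times V]$, the first identity says that $I$ is a map from the bar resolution of $A$ to its Koszul resolution, lifting the identity. It is therefore a homotopy equivalence. Hence the cone of $\Upsilon$ is acyclic for the degree $+1$ part of its differential.

The cone is bounded below, and each of its elements has finitely many homogeneous components. For $y=g^{-1}x$, we can thus lower the top degree of any total cocycle by subtracting a boundary, until the cocycle is zero. ∎

The complex $\mathcal C(x,g^{-1}x)$ computes $H_g$. Apply Lemma 1(c) to $\mathcal K(x,g^{-1}x)$ with $V=V^g\oplus N_g$, taking the coordinates of $(1-g^{-1})x$ as the variables $t$. We obtain a quasi-isomorphism $p_g:\mathcal K(x,g^{-1}x)\to PV(V^g)$ and a $2$-form $B_g$, zero on $\Lambda^2V^g$, such that
$$B_g(x-g^{-1}x,\cdot)=\nabla(x,g^{-1}x)-dW(\pi_gx).\tag{5}$$

We define $\alpha\xi_g=\Upsilon p_g^{-1}[\alpha]$. In the Koszul complex it is represented by $e^{B_g}(\alpha(\pi_gx)\wedge\nu_g)$. The maps $\Upsilon$ and $p_g$ involve no choice other than $\nu_g$. Consequently
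$$h(\alpha\xi_g)=\epsilon\,(h\alpha)\,\xi_{hgh^{-1}},\qquad\text{where }h\nu_g=\epsilon\,\nu_{hgh^{-1}}.\tag{6}$$

### 2.3. The product in the Koszul model

Let $S=k[V\times V\times V]$, with tautological points $x,y,z$, and put $s=(x-y,y-z)$. The components of $s$ form a regular sequence. The right side of the following equation annihilates $s$, so there is $C\in S\otimes\Lambda^2(V\oplus V)^*$ with
$$C(s,\cdot)=\nabla(x,z)\circ m-\nabla(x,y)\oplus\nabla(y,z).\tag{7}$$
We identify $\Lambda V\otimes\Lambda V$ with $\Lambda(V\oplus V)$.

**Lemma 3.** *For any $C$ satisfying (7), the chain maps $\cup\circ(\Upsilon\otimes\Upsilon)$ and $\Upsilon\circ\Lambda m\circ e^C$ from $\mathcal K(x,y)\otimes_S\mathcal K(y,z)$ to $\mathcal C(x,z)$ are $S$-linearly homotopic.*

*Proof.* Let $\mathcal M$ be the graded module of $S$-linear maps from the source to the target. It is bounded below. Its differential $\partial_++\partial_-$ has components of degrees $\pm1$. It squares to zero, because the differentials of the source and the target both square to $W(x)-W(z)$.

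The complex $(\mathcal M,\partial_+)$ is the Hochschild cochain complex of $A$ with coefficients in $(S\otimes\Lambda(V\oplus V)^*,\iota_s)$. The latter is a bounded resolution of the bimodule $S/(x-y,y-z)=A$. So the cohomology of $(\mathcal M,\partial_+)$ is $HH^*(A,A)$. It vanishes in negative degrees, and the class of a degree-zero cocycle $\phi$ is $\phi(1)|_{x=y=z}\in A$.

The difference of our two maps is a cocycle $\phi_0+\phi_{-2}+\cdots$ with $\phi_0(1)=0$. Thus $\phi_0$ is $\partial_+$-exact, and we remove it by subtracting a total boundary. Each subsequent top component is $\partial_+$-closed of negative degree, so it can be removed in the same way. The process terminates. ∎

The source in Lemma 3 is finite free over $S$. So the homotopy specializes to $y=g^{-1}x$, $z=(gh)^{-1}x$. Recall that $(fg)(f'h)=f(x)f'(y)\,gh$ in $A\rtimes G$. Therefore the product of Koszul cocycles $X_1$ and $X_2$, in sectors $g$ and $h$, is represented by
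$$\Lambda m\;e^C\big(X_1(x)\otimes X_2(y)\big).\tag{8}$$

## 3. Proof of Theorem A

We never compute $B_g$, $B_h$ or $C$ away from $V_0$. Instead we lift the product to an auxiliary complex in which cohomology classes are detected on $V_0$.

### Step 1. Reduction to one 2-form

We must apply $p_{gh}$ to (8), so we work over $R=k[V^{gh}]=k[V_0][t]$. There $z=x$, $y=hx$ and $s=\sum t_i\,\delta u_i$. Put
$$X=(\alpha(\pi_gx)\wedge\nu_g)\otimes(\beta(\pi_hy)\wedge\nu_h),\qquad\Theta=B_g(x)\oplus B_h(y)+C(x,y,x).$$
Then $X$ is a cocycle of $\operatorname{Kos}(s,\,dW(\pi_gx)\oplus dW(\pi_hy))$. By (5) and (7),
$$\Theta(s,\cdot)=dW(x)\circ m-dW(\pi_gx)\oplus dW(\pi_hy).\tag{9}$$
So $e^\Theta X$ is a cocycle of $\operatorname{Kos}(s,dW(x)\circ m)$. The product is represented in $PV(V^{gh})$ by the coefficient of $\nu_{gh}$ in $\Lambda m\,e^\Theta X$.

### Step 2. The value of $\Theta$ on $V_0$

Let $\Theta_0=\Theta|_{t=0}$. Invariance of $Q$ gives $Q(V^g,N_g)=Q(V^h,N_h)=0$.

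Differentiate (5) at a point of $V_0$ in a direction $v\in N_g$. We get $B_g((1-g^{-1})v,\cdot)=\frac12Q((1+g^{-1})v,\cdot)$. Since $B_g$ vanishes on $\Lambda^2V^g$, it follows that $B_g=Q(c_g\,\cdot,\cdot)$ on $V_0$. The same holds for $h$. Differentiating (7) on the diagonal determines $C$ there. The result is
$$\Theta_0\big((a,b),(a',b')\big)=Q(c_ga,a')+Q(c_hb,b')+\tfrac12Q(a,b')-\tfrac12Q(b,a').\tag{10}$$

Put $N=N_g\oplus N_h$. Differentiating (9) at $t=0$ gives
$$\Theta_0(\delta u,w)=Q(u,mw)\qquad(u\in F,\ w\in N).\tag{11}$$
By (10), $\Theta_0(\bar z,\bar z')=Q((c_g+c_h)z,z')$ for $z,z'\in N_g\cap N_h$. So this form is alternating. By (11) it descends to $\mathcal P$, as claimed in §1.2.

### Step 3. A normal form for $\Theta_0$

Extend $Q$ to $V\oplus V$ as an orthogonal sum. The form $Q$ may be degenerate. Nevertheless, every matrix $T$ over the group algebra $k[K]$ has a constant adjoint $T^*$ with respect to $Q$, obtained by transposing and inverting group elements. The operators $c_g,c_h,\pi_g,\pi_h,\pi_{gh},\pi$ all come from $k[K]$. In particular, $\Theta_0(w,w')=Q(Tw,w')$ for a $2\times2$ matrix $T$ over $k[K]$.

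The elements $1-g$ and $1-h$ generate the augmentation ideal of $k[K]$ as a right ideal. Choose $e_1,e_2\in k[K]$ with $1-\pi=(1-g)e_1+(1-h)e_2$, and put
$$\sigma_0=\big((1-g)e_1,\,(1-h)e_2\big):V\to N,\qquad\Pi=\pi_g\oplus\pi_h,\qquad P=1-\Pi+\sigma_0m\Pi.$$
Then $m\sigma_0=1-\pi$. The map $P$ is a projection of $V\oplus V$ onto $N$, and
$$m(1-P)=\pi m.\tag{12}$$

**Lemma 4.**

(a) *$\Theta_0-P^*\Theta_0$ lies in the ideal $\mathcal J\subset k[V_0]\otimes\Lambda(V\oplus V)^*$ generated by the $1$-forms $Q(v,\cdot)$ with $v\in V^g\oplus V^h$. Here $P^*\Theta_0=\Theta_0(P\,\cdot,P\,\cdot)$.*

(b) *The section $\sigma$ and the representatives $z_i$ can be chosen so that $\Theta_0(\bar z_i,\sigma u)=\Theta_0(\sigma u,\sigma u')=0$ for all $u,u'\in F$.*

*Proof.* (a) The difference evaluated on $(w,w')$ is $\Psi(w,w')-\Psi(w',w)$, where
$$\Psi(w,w')=\tfrac12\Theta_0\big((1-P)w,(1+P)w'\big).$$
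We have $1-P=(1-\sigma_0m)\Pi$, and $\Pi$ is self-adjoint. Taking adjoints gives $\Psi(w,w')=Q(w,\Pi T'w')$ for a constant linear map $T'$. The image of $\Pi$ is $V^g\oplus V^h$, so (a) follows.

(b) The operator $\pi_{gh}-\pi$ is a self-adjoint projection onto $F$. So the constant map $L=(\pi_{gh}-\pi)\sigma_0^*T:V\oplus V\to F$ satisfies
$$\Theta_0(w,\sigma_0u)=Q(Lw,u)\qquad(u\in F).$$
Replace $\bar z_i$ by $\bar z_i-\delta L\bar z_i$. Put $\sigma=\sigma_0-\frac12\delta L\sigma_0$ on $F$, and $\sigma=\sigma_0$ on $N_{gh}$. By (11),
$$\Theta_0(\bar z_i-\delta L\bar z_i,\sigma u)=Q(L\bar z_i,u)-Q(L\bar z_i,u)=0,$$
$$\Theta_0(\sigma u,\sigma u')=\Theta_0(\sigma_0u,\sigma_0u')-\tfrac12\Theta_0(\sigma_0u,\sigma_0u')+\tfrac12\Theta_0(\sigma_0u',\sigma_0u)=0.\qquad∎$$

Make the choices in (b). They change neither $\tau$ nor $\operatorname{Pf}_{g,h}$. With $Z$ the span of the $\bar z_i$, we have
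$$N=\delta F\oplus\sigma F\oplus Z\oplus\sigma N_{gh}.\tag{13}$$

### Step 4. The auxiliary complex

Let $M=\operatorname{Kos}(s,dW_{gh})$, formed over $R$ from the space $\delta F\oplus V^{gh}$. Forms on either summand are extended by zero to the other. Killing $\delta F$ defines a chain map $\varepsilon:M\to PV(V^{gh})$. We construct two cocycles in $M$, whose images under $\varepsilon$ are the two sides of Theorem A.

Define $\varphi:V\oplus V\to\delta F\oplus V$ by
$$\varphi(w)=\big(\text{the $\delta F$-component of $Pw$ in (13)},\ mw\big).$$
Let $\Phi$ be $\Lambda\varphi$ followed by taking the coefficient of $\nu_{gh}$. We have $\varphi(s)=s$, and $dW(x)$ annihilates $N_{gh}$. By Lemma 1(b), $\Phi$ is a chain map $\operatorname{Kos}(s,dW(x)\circ m)\to M$. By Step 1, the product is represented by $\varepsilon(Y)$, where
$$Y=\Phi\,e^\Theta X.$$

Next let $e^i$ be the basis dual to $\delta u_i$, and put
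$$\Xi=\sum_ie^i\wedge\rho_i,\qquad\Omega=\bigwedge_i(\delta u_i\wedge u_i).$$
Then $\Xi(s,\cdot)=dW_{gh}-dW_0$ and $s\wedge\Omega=0$. By Lemma 1(a), $\gamma\mapsto e^\Xi(\Omega\wedge\gamma)$ is a chain map $PV(V_0)\to M$.

Only the term $\Xi^l/l!=\bigwedge_i(e^i\wedge\rho_i)$ of the exponential survives $\varepsilon$. Moving the $e^i$ to the front of this term, and the $\delta u_i$ to the front of $\Omega$, produces the same sign twice. Hence
$$\varepsilon\,e^\Xi(\Omega\wedge\gamma)=\Gamma(\gamma).$$
In particular $\Gamma$ is a chain map. Now set
$$\gamma=(-1)^{d_g|\beta|}\tau\operatorname{Pf}_{g,h}\alpha_0\wedge\beta_0,\qquad Y'=e^\Xi(\Omega\wedge\gamma).$$

It suffices to show that $Y$ and $Y'$ are cohomologous. Let $p$ be the map on $M$ that sets $t=0$ and takes the coefficient of $\delta u_1\wedge\dots\wedge\delta u_l$. By Lemma 1(c) it is a quasi-isomorphism. Since $\iota_\Xi$ lowers the $\delta F$-degree, $pY'=p(\Omega\wedge\gamma)$. Writing $X_0=X|_{t=0}$, it remains to prove
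$$[\,p\,\Phi\,e^{\Theta_0}X_0\,]=[\,p(\Omega\wedge\gamma)\,].\tag{14}$$

### Step 5. The computation on $V_0$

The element $X_0$ is a cocycle in $k[V_0]\otimes\Lambda(V\oplus V)$ for the differential $d=\iota_{dW\oplus dW}$. The map $p\Phi$ is a chain map on this complex.

Differentiate the equation $\iota_{dW_g}\alpha=0$ in a direction $v\in V^g$ and restrict to $V_0$. This gives $\iota_{Q(v,\cdot)}\alpha=-\iota_{dW}\partial_v\alpha$. Both $Q(v,\cdot)$ and $dW$ annihilate $N_g$, and $\beta\wedge\nu_h$ is closed. Thus, on $V_0$,
$$\iota_{Q((v,0),\cdot)}X_0=-d\big((\partial_v\alpha\wedge\nu_g)\otimes(\beta\wedge\nu_h)\big).$$
The same argument applies to $\beta$ and $v\in V^h$. Contractions supercommute with $d$, so every element of $\mathcal J$ sends $X_0$ to a boundary. By Lemma 4(a), we may replace $\Theta_0$ by $P^*\Theta_0$ in (14).

The element $\nu_g\otimes\nu_h$ generates the top exterior power of $N=\operatorname{im}P$. Therefore, on $V_0$,
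$$X_0=(-1)^{d_g|\beta|}\,\Lambda(1-P)(\alpha\otimes\beta)\wedge(\nu_g\otimes\nu_h).$$
The first factor lies in the exterior algebra of $\ker P$, so $e^{P^*\Theta_0}$ acts only on the second. By (12), $\Lambda\varphi$ sends the first factor to $\alpha_0\wedge\beta_0$.

Expand the second factor by (2). A term of $e^{P^*\Theta_0}(\nu_g\otimes\nu_h)$ survives $p\Phi$ only if it keeps all vectors from $\delta F$ and $\sigma N_{gh}$. It must also lose all vectors from $Z$, since $\varphi(Z)=0$. So only the restriction of $\Theta_0$ to $\sigma F\oplus Z$ contributes.

By Lemma 4(b), this restriction pairs only $Z$ with $Z$. By Step 2, contracting all the $\bar z_i$ gives $\operatorname{Pf}_{g,h}$. The second factor therefore contributes $\tau\operatorname{Pf}_{g,h}\,\Omega$. Since $\Omega$ is even, this proves (14).

Finally, the components of the $\rho_i$ can be chosen independently, so we may take $\rho_i(u_j)=a_{ij}$. Then $\Gamma(f)=f\det(a_{ij})$ for $f\in k[V_0]$, which gives (3). ∎

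## 4. Special cases

**Inverse sectors.** Let $h=g^{-1}$. Then $F=N_g$ and $r=0$. Choose the $u_i$ with wedge product $\nu_g$, and take $\sigma u=(0,u)$ in (2). For every $W$ we obtain
$$\xi_g\xi_{g^{-1}}=(-1)^{d_g(d_g-1)/2}\,\frac{\det(a_{ij})}{\det(1-g^{-1}|_{N_g})},\qquad\frac{\partial W}{\partial t_j}=\sum_it_ia_{ij}.\tag{15}$$

**Diagonal elements.** Let $g$ and $h$ be diagonal, with eigenvalues $g_i$ and $h_i$ on $V$. Then $\mathcal P$ has a basis indexed by $J=\{i:g_i,h_i,g_ih_i\neq1\}$, and
$$\operatorname{Pf}_{g,h}=\operatorname{Pf}\left(\frac{g_ih_i-1}{(g_i-1)(h_i-1)}\,\partial_i\partial_jW\big|_{V_0}\right)_{i,j\in J}.\tag{16}$$

For example, take $W=x^3+y^3+z^3+\psi xyz$ and $g=\operatorname{diag}(\zeta,\zeta^2,1)$, where $\zeta$ is a primitive cube root of unity. With $\nu_g=\partial_x\wedge\partial_y$ we get
$$\xi_g^2=\frac{\zeta+1}{\zeta-1}\,\psi z\,\xi_{g^2}.$$

**The formula of He–Li–Li.** Let $W=\sum_{j=1}^nx_j^{n_j}x_{j+1}$ be a loop polynomial, with all $n_j\ge2$. We may take $a_{jj}=n_jx_j^{n_j-2}x_{j+1}$ and $a_{j-1,j}=x_{j-1}^{n_{j-1}-1}$, with all other entries zero. Then
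$$\det(a_{ij})=\Big(\prod_jn_j+(-1)^{n+1}\Big)\prod_jx_j^{n_j-1}.$$
For chain and Fermat polynomials the corresponding matrix is triangular. In each case (15) is exactly the twisted Hessian formula of [HLL], whose $\lambda_i$ are the eigenvalues of $g^{-1}$ on $V$.

If $g$, $h$ and $gh$ are all nontrivial diagonal symmetries of one of these polynomials, then $1\in J$ and the first row of the matrix in (16) is zero. This is their vanishing statement.

**Symmetric powers.** Let $V=E^n$, $W=\sum_iw(x_i)$ and $G=S_n$, with $w\in k[E]$ arbitrary. Suppose $\langle g,h\rangle$ is transitive. Then $V_0\cong E$ and $\mathcal P=\mathcal P_1\otimes E$, where $\mathcal P_1$ is the space attached to the permutation representation. By Riemann–Hurwitz, $\dim\mathcal P_1=2q$, where $q$ is the genus of the cover of the sphere with monodromies $g,h,(gh)^{-1}$.

The form on $\mathcal P$ is $\omega_1\otimes\operatorname{Hess}w$, where $\omega_1$ is the form for the potential $\frac12\sum x_i^2$ on $k^n$. For that potential every $\xi_g$ is invertible by (15). So $\omega_1$ is nondegenerate by (3). Using a symplectic basis of $\mathcal P_1$, we find
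$$\operatorname{Pf}_{g,h}=\pm(\det\operatorname{Hess}w)^q.$$
This is the Landau–Ginzburg counterpart of the power of the Euler class in the Lehn–Sorger product [LS].

## 5. Proof of Theorem B

For any subgroup $K$, the form $dW$ annihilates the invariant complement of $V^K$ at points of $V^K$. So $\operatorname{Jac}(W|_{V^K})$ is a quotient of $\operatorname{Jac}(W)$, and is finite-dimensional. The partial derivatives of $W|_{V^K}$ thus form a regular sequence at each common zero. Hence the cohomology of $PV(V^K)$ is $\operatorname{Jac}(W|_{V^K})$.

We use the following standard properties of the Grothendieck residue $\operatorname{Res}_{\mathbf f}$ on a finite-dimensional algebra $k[x_1,\dots,x_n]/(f_1,\dots,f_n)$; see [SS] and [Ku, Appendix F].

* **(R1)** The pairing $(a,b)\mapsto\operatorname{Res}_{\mathbf f}(ab)$ is nondegenerate.
* **(R2)** If $\mathbf f=D\,\mathbf f'$ for a square polynomial matrix $D$, then $\operatorname{Res}_{\mathbf f}(a\det D)=\operatorname{Res}_{\mathbf f'}(a)$.
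* **(R3)** If $f_j(x)-f_j(y)=\sum_i(x_i-y_i)b_{ij}$, then the Bezoutian $\det(b_{ij})$ satisfies $(\operatorname{Res}_{\mathbf f}\otimes\mathrm{id})\det(b_{ij})=1$.

The residue $\operatorname{Res}_W$ is the one for the partial derivatives of $W$. A linear change of variables and (R2) give $\operatorname{Res}_W(g\cdot f)=\det(g)^2\operatorname{Res}_W(f)$.

### 5.1. Parts 1 and 2

The partial derivatives of $W_{gh}$ are obtained from the sequence $(\partial W_0,t)$ by a block triangular matrix with determinant $\det(a_{ij})$. By (R2),
$$\operatorname{Res}_{W_{gh}}\big(f\det(a_{ij})\big)=\operatorname{Res}_{W_0}(f|_{V_0}).\tag{17}$$
By (R1), the map $\Gamma:\operatorname{Jac}(W_0)\to\operatorname{Jac}(W_{gh})$ is therefore injective. This proves part 1. Part 2 follows from Theorem A, (15) and (17).

For example, suppose $V^{\langle g,h\rangle}=0$ and $W$ has no quadratic terms. Part 1 then says that $\xi_g\xi_h\neq0$ exactly when $d_g+d_h+d_{gh}=2\dim V$. This is the equality case of Scott's inequality [Sc].

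### 5.2. Part 3

The first group of axioms follows from Theorem A and (6). Nondegeneracy follows from part 2 and (R1). The other properties of $\eta$ follow from associativity and the transformation rule for $\operatorname{Res}_W$. It remains to prove the trace axiom (4).

We deduce it from associativity in a larger orbifold. The motivation is that a torus is a double cover of the sphere with four branch points; compare [LS]. Categorical trace identities of a similar kind appear in [Po].

Let $\widetilde H$ be the algebra attached to $W(x)+W(y)$ on $V\oplus V$ and the group $(G\times G)\rtimes\langle\varsigma\rangle$, where $\varsigma$ exchanges the summands. Put $n=\dim V$, $\xi=\xi_\varsigma$, and $\xi^a=(a,e)\xi$ for $a\in G$. We need four facts.

(i) *The part of $\widetilde H$ graded by $G\times G$ is the super tensor product $H\otimes H$, equivariantly, and $\varsigma(\beta\otimes1)=1\otimes\beta$.* The Koszul complexes are tensor products. In (8) we may take $C$ to be the sum of the forms for the two factors.

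(ii) *$\xi$ has parity $n$, $\;\varsigma\xi=(-1)^n\xi$, and $(a,a)\xi=\det(a)\xi$.* This follows from (6), since $N_\varsigma$ is the antidiagonal.

(iii) *$(\operatorname{Res}_W\otimes\mathrm{id})(\xi^2)=\kappa\cdot1$ for some $\kappa\in k^\times$.* By (15), $\xi^2$ is a nonzero constant times the Bezoutian of the partial derivatives of $W$. Now apply (R3).

(iv) *For $a,b\in G$, the map $\beta\mapsto(\beta\otimes1)\xi^a$ is injective on $H_b$.* By equivariance we may assume $a=e$. For the pair $((b,e),\varsigma)$ we have $F=0$ and $r=0$, and the common fixed space is the diagonal copy of $V^b$. By Theorem A, the map is a nonzero constant times the identification $\operatorname{Jac}(W_b)=\operatorname{Jac}(2W_b)$.

For $\beta\in H_b$ put $\epsilon=(-1)^{n|\beta|}$, where $|\beta|$ now denotes the parity in $H$. Twisted commutativity (1) in $\widetilde H$ gives
$$(\beta\otimes1)\xi^a=\epsilon\,\xi^{ba}(\beta\otimes1),\qquad\xi(1\otimes\beta)=\epsilon\,(\beta\otimes1)\xi,\qquad\xi(\beta\otimes1)=\epsilon\,(1\otimes\beta)\xi.\tag{18}$$
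For $a,c\in G$ define
$$\Delta_a=\xi^a\xi=\sum_ip_i\otimes q_i\in H_a\otimes H_{a^{-1}},\qquad\mathcal T(a,c)=\sum_ip_i\,c(q_i)\in H.$$

**Traces in terms of $\mathcal T$.** For $\beta\in H_{a^{-1}}$, (18) gives $(\beta\otimes1)\Delta_a=\xi^2(1\otimes\beta)$. By (iii),
$$\sum_i\eta(\beta,p_i)\,q_i=\kappa\beta.$$
So an endomorphism $O$ of $H_{a^{-1}}$ has supertrace $(-1)^{d_a}\kappa^{-1}\sum_i\eta(Oq_i,p_i)$. By (1), $c(q_i)\,p_i=(-1)^{d_a}p_i\,(a^{-1}c)(q_i)$. Hence, whenever $L_X\circ c$ preserves $H_{a^{-1}}$,
$$\operatorname{STr}(L_X\circ c\,|\,H_{a^{-1}})=\kappa^{-1}\eta\big(X,\mathcal T(a,a^{-1}c)\big).\tag{19}$$

**Two relations for $\mathcal T$.** Since $a$ acts on $H_{a^{-1}}$ by $\det a$,
$$\mathcal T(a,ca)=\det(a)\,\mathcal T(a,c).\tag{20}$$

For the second relation we compute $\xi^a\xi\xi^c$ in two ways. For $\beta\in H_b$, (18) gives $(1\otimes\beta)\xi=(\beta\otimes1)\xi^{b^{-1}}$. Applying $(c,e)$, we get $(1\otimes\beta)\xi^c=(c\beta\otimes1)\xi^{cb^{-1}}$. Therefore
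$$(\xi^a\xi)\xi^c=\Delta_a\xi^c=(\mathcal T(a,c)\otimes1)\,\xi^{ca}.\tag{21}$$

On the other hand, (1) and (ii) give
$$\xi\xi^c=\big((e,c)\xi\big)\xi=\det(c)\,\Delta_{c^{-1}}.$$
The element $\Delta_{c^{-1}}$ is even and lies in the sector $(c^{-1},c)$. So (1) and (ii) also give
$$\xi^a\Delta_{c^{-1}}=\Delta_{c^{-1}}\cdot\big((c,c^{-1})\xi^a\big)=\det(c)^{-1}\Delta_{c^{-1}}\,\xi^{cac}.$$
Combining these with (21) for the pair $(c^{-1},cac)$,
$$\xi^a(\xi\xi^c)=\Delta_{c^{-1}}\,\xi^{cac}=(\mathcal T(c^{-1},cac)\otimes1)\,\xi^{ca}.$$
Associativity, (iv) and (20) now yield
$$\mathcal T(a,c)=\mathcal T(c^{-1},cac)=\det(c)\,\mathcal T(c^{-1},ca).\tag{22}$$

**Conclusion.** Put $b=ghg^{-1}$. By (19) and cyclicity of the trace,
$$\operatorname{STr}(L_X\circ h\,|\,H_g)=\kappa^{-1}\eta\big(X,\mathcal T(g^{-1},gh)\big),$$
$$\operatorname{STr}(g^{-1}\circ L_X\,|\,H_h)=\operatorname{STr}(L_X\circ g^{-1}\,|\,H_b)=\kappa^{-1}\eta\big(X,\mathcal T(b^{-1},bg^{-1})\big).$$
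By (20) and (22),
$$\det(g)^{-1}\,\mathcal T(g^{-1},gh)=\mathcal T(g^{-1},b)=\det(h)\,\mathcal T(b^{-1},bg^{-1}).$$
Since $\chi=\det^{-1}$, this proves (4). ∎
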